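\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm0}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem0}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\Fl}{\mathcal F}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The first eigenvalue of flag manifolds]
{The first eigenvalue of flag manifolds and the Aldous phenomenon for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first eigenvalue of the Laplacian for every invariant Riemannian metric on every manifold of flags in $\R^n$, $\C^n$ or $\HH^n$. It is the spectral gap of an explicit weighted graph with at most $n$ vertices. By the same argument we prove, for all weighted graphs, the conjecture of Alon and Puder which extends Aldous' spectral gap conjecture to $U(n)$, and its analogue for Kac's walk on $SO(n)$ with arbitrary rates. For hypergraphs we reduce their conjecture to Caputo's conjecture on the symmetric group. The proofs use the fibrations of a flag manifold by smaller flag manifolds and the action of the Weyl group. As applications, minimal orbits of Hermitian matrices are embedded by first eigenfunctions, and real and quaternionic flag manifolds are Hamiltonian stable in the complex ones.
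\end{abstract}

\maketitle

\section*{Introduction}

Around 1992 Aldous conjectured that the walk on the symmetric group $\Sn_n$ generated by transpositions with arbitrary rates has the same spectral gap as the motion of a single particle. This was proved by Caputo, Liggett and Richthammer (\cite{CLR}). Caputo conjectured that it remains true when transpositions are replaced by shuffles of arbitrary blocks (see \cite{BC,AKP}). The classical continuous counterpart is Kac's walk by rotations in coordinate planes, whose gap for equal rates was found by Maslen (\cite{Mas}) and Carlen--Carvalho--Loss (\cite{CCL}). Recently Alon and Puder (\cite{AP}) considered the walk on $U(n)$ which, at rate $w_B$, multiplies by a Haar element of the subgroup $U(B)$, $B\subset\{1,\dots,n\}$. They conjectured that its gap is always attained in one of the two representations with highest weights $(1,0,\dots,0,-1)$ and $(2,0,\dots,0,-2)$. They proved this when $w_B$ depends only on $|B|$, and when only blocks with $|B|\ge n-1$ occur. The direct analogue of Aldous' conjecture is the case of graphs, in which $|B|=2$.

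Riemannian geometry has a parallel problem: to find the first eigenvalue $\lambda_1$ of a compact homogeneous space for all of its invariant metrics. For normal metrics Freudenthal's formula suffices, and flag manifolds were treated in this way by Yamaguchi (\cite{Yam}). For general metrics the problem has been solved on the compact symmetric spaces of rank one (\cite{Lau1,BLP}). On flag manifolds we know only of results for special metrics, such as Cartan's minimal hypersurfaces (\cite{MOU,Kot}) and certain K\"ahler metrics (\cite{PP}), and of estimates up to constants depending on the space (\cite{Lau2}).

We solve this problem for the flags in $\F^n$, where $\F=\R,\C,\HH$. Put $d=\dim_\R\F$ and let $K(n)$ be $O(n)$, $U(n)$ or $Sp(n)$ accordingly. A $K(n)$-invariant metric on
\[
\Fl(n_1,\dots,n_m)=K(n)/(K(n_1)\times\dots\times K(n_m)),\qquad n=n_1+\dots+n_m,\ m\ge2,
\]
is given by arbitrary numbers $c_{ab}=c_{ba}>0$, $a\ne b$. Here $c_{ab}^{-1/2}$ is the radius of the sphere $\F P^1=S^d$ obtained by rotating a line of the $a$-th subspace against a line of the $b$-th. Our first result is the following (see Theorem \ref{thm:flag}).

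\begin{thm0}
For every invariant metric on $\Fl(n_1,\dots,n_m)$ we have $\lambda_1=\frac d2\,\nu(c)$, where $\nu(c)$ is the least positive eigenvalue of the $m\times m$ matrix
\begin{equation}\label{eq:A}
(A_c\varphi)_a=\sum_{b\ne a}n_b\,c_{ab}\,(\varphi_a-\varphi_b).
\end{equation}
\end{thm0}

The second result concerns the walks (see Theorem \ref{thm:walk}).

\begin{thm0}
For arbitrary rates $w_B\ge0$, the spectral gap of the walk on $U(n)$ is the smaller of two numbers: the gap of the corresponding walk on $\Sn_n$, and the least eigenvalue on the zero weight space of the representation $(2,0,\dots,0,-2)$. In particular the conjecture of Alon and Puder holds for every weighted graph. Likewise, the gap of Kac's walk on $SO(n)$ with arbitrary rates is attained by a polynomial of degree at most $4$ in the entries of one row.
\end{thm0}

For general hypergraphs this shows that Caputo's conjecture implies that of Alon and Puder. We do not prove Caputo's conjecture.

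The first theorem has two geometric consequences (see Theorems \ref{thm:min} and \ref{thm:ham}). The former extends to isoparametric submanifolds of type $A$, in any codimension, the equality conjectured by Yau for embedded minimal hypersurfaces and proved for isoparametric ones by Tang and Yan (\cite{TY}). The latter shows that Ono's upper bound for $\lambda_1$ (\cite{Ono}) is attained on these Lagrangian submanifolds.

\begin{thm0}
Every $K(n)$-orbit of traceless Hermitian matrices which is minimal in the unit sphere has first eigenvalue equal to its dimension. Every real or quaternionic flag manifold is a Hamiltonian stable Lagrangian submanifold of the corresponding Einstein--K\"ahler complex flag manifold.
\end{thm0}

Our decomposition of the Laplacian is a higher rank analogue of that of Ma and Ohnita (\cite{MO}) for Gauss images of homogeneous isoparametric hypersurfaces $K/K_0$. They fibre $K/K_0$ by smaller spaces of the same kind and write the Laplacian as a combination of the Casimir operators of the fibres. They then use the Weyl group to decide which small eigenvalues survive. Their subgroups are nested, so their Casimir operators commute. For a general metric we need all the fibrations at once, and commutativity is lost. We therefore bound each Casimir operator from below by a Weyl group term plus a projection. The Weyl group terms are governed by \cite{CLR}. The new step, Proposition \ref{pro:main}, shows that the projections can be controlled in any representation by just three numbers, whose worst values occur in one fixed representation. The inequality needed between these numbers comes from the fibres $K(3)/K(1)^3$, which are Cartan's isoparametric hypersurfaces.

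Sections \ref{sec:shuffle} and \ref{sec:flag} collect what we need about the symmetric group and about flag manifolds. Section \ref{sec:method} contains the comparison method. It is applied to the walks in Section \ref{sec:walk} and to the Laplacians in Section \ref{sec:lap}. Section \ref{sec:geom} treats minimal orbits and Hamiltonian stability.

\section{Block shuffles and their spectral gaps}\label{sec:shuffle}

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. The letter $B$ denotes a subset of $[n]$ with at least two elements, and $e$ a subset with exactly two. A \emph{weight} is a family $w=(w_B)$ of nonnegative numbers. It is a \emph{graph} if $w_B=0$ for $|B|>2$. Let $\Pi_B\in\R[\Sn_n]$ be the average of the permutations of $B$, and set
\[
S_w:=\sum_Bw_B(1-\Pi_B).
\]

\begin{defn}
We denote by $\sigma(w)$ the least eigenvalue of $S_w$ over all nontrivial irreducible representations of $\Sn_n$. We denote by $\lambda(w)$ its least eigenvalue on $\{\varphi\in\R^n\mid\sum\varphi_i=0\}$.
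\end{defn}

Thus $S_w\ge\sigma(w)$ on every orthogonal $\Sn_n$-module without nonzero fixed vectors. Testing with the $i$-th basis vector minus its mean gives
\begin{equation}\label{eq:deg}
\sigma(w)\le\lambda(w)\le\sum_{B\ni i}w_B\qquad(i\in[n]).
\end{equation}

\begin{thm}[\cite{CLR}]\label{thm:CLR}
If $w$ is a graph, then $\sigma(w)=\lambda(w)$.
\end{thm}

Caputo's conjecture asserts the same equality for all weights.

Let $Z$ be the Euclidean space of real functions $z=(z_e)$ on pairs. It is the orthogonal sum of the $\Sn_n$-modules
\[
Z_0=\{\text{constants}\},\quad
Z_1=\Bigl\{z_{ij}=\varphi_i+\varphi_j\Bigm|\sum\varphi_i=0\Bigr\},\quad
Z_2=\Bigl\{z\Bigm|\sum_{j\ne i}z_{ij}=0\ \forall i\Bigr\}.
\]
Note that $Z_1=0$ if $n=2$ and $Z_2=0$ if $n\le3$.

\begin{lem}\label{lem:johnson}
Consider the matrix whose $(e,e')$-entry is $p$, $q$ or $r$ according as $|e\cap e'|=2$, $1$ or $0$. It acts on $Z_0,Z_1,Z_2$ by the scalars
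\[
a_0=p+2(n-2)q+\tbinom{n-2}2r,\quad a_1=p+(n-4)q-(n-3)r,\quad a_2=p-2q+r.
\]
\end{lem}

\begin{proof}
For $(p,q,r)=(0,1,0)$ the matrix sends $z$ to $(\sum_{k\neq i}z_{ik}+\sum_{k\neq j}z_{jk}-2z_{ij})_{ij}$, so it acts by $2(n-2)$, $n-4$, $-2$. For $(1,1,1)$ it acts by $\binom n2,0,0$, and for $(1,0,0)$ it is the identity.
\end{proof}

\section{Fibrations on flag manifolds}\label{sec:flag}

\subsection{Averages along the fibres}

Put $K=K(n)$ and $K_0=K(1)^n$. A point of the full flag manifold $\Fl_n=K/K_0$ is an $n$-tuple of mutually orthogonal lines in $\F^n$. Let $\pi_1,\dots,\pi_n$ be the projections onto these lines. Let $K_B\cong K(|B|)$ be the subgroup fixing the basis vectors with index outside $B$. The fibres of
\[
\Fl_n=K/K_0\longrightarrow K/(K_BK_0)
\]
are copies of $\Fl_{|B|}$. Using Haar probability measures, define orthogonal projections of $L^2(K)$ by
\[
(E_Bf)(h):=\int_{K_B}f(hh')\,dh'.
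\]
They commute with right translations by $K_0$, and on $L^2(\Fl_n)$ they are the averages along these fibres.

The Weyl group $\Sn_n$ acts on $L^2(\Fl_n)$ through right translation by permutation matrices, and $sE_Bs^{-1}=E_{s(B)}$. Since the permutations of $B$ lie in $K_B$, the operator
\[
P_B:=\Pi_B-E_B
\]
is an orthogonal projection. We have $E_BE_e=E_B$ for $e\subset B$, and $E_e$ commutes with $E_{e'}$ if $e\cap e'=\emptyset$. All these operators commute with the left action of $K$. Hence they preserve the isotypic components of $L^2(\Fl_n)$, which are finite dimensional. Functions are real valued unless we say otherwise.

\subsection{Description of the Casimir operators}

The isotropy representation of $\Fl(n_1,\dots,n_m)$ is the sum of the irreducible modules $\mathrm{Hom}_\F(\F^{n_a},\F^{n_b})$, $a<b$. The elements $-1\in K(n_a)$ show that they are pairwise inequivalent. Hence the invariant metrics are those described in the Introduction. As $K$ is compact, the Laplacian acts on functions lifted to $K$ as $-\sum X_i^2$, where $(X_i)$ is an orthonormal basis of the sum of these modules. On $\Fl_n$ it is therefore
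\begin{equation}\label{eq:lap}
\Delta=\sum_ec_e\Delta_e .
\end{equation}
Here $\Delta_e$ is the Casimir operator of $K_e$, normalized to be the nonnegative Laplacian of the unit sphere on each fibre $\Fl_2=S^d$.

On spherical harmonics of degree $j$ along these fibres, $\Delta_e=j(j+d-1)$. The transposition of $e$ is the antipodal map of the fibres. So $1-\Pi_e$ is the projection onto the odd degrees, and $P_e$ is the projection onto the even degrees $j\ge2$. This proves

\begin{lem}\label{lem:trunc}
$\Delta_e\ge d(1-\Pi_e)+2(d+1)P_e\ge d(1-E_e)$. The first two operators agree on functions of degree at most $2$ along the fibres.
\end{lem}

\subsection{Functions of one vector}

Fix a unit vector $v\in\F^n$ and put $x_i=|\pi_iv|^2$ and $\alpha=d/2$. If $v$ is the first basis vector, the $x_i$ are the squared moduli of the entries of the first row. The point $x$ has the Dirichlet distribution with parameters $(\alpha,\dots,\alpha)$ on the simplex $\sum x_i=1$. The functions of $x$ are exactly the functions on $\Fl_n$ which are left invariant under the stabilizer $K(1)\times K(n-1)$ of the line through $v$.

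On such functions $E_B$ replaces $(x_i)_{i\in B}$ by $(U_i\sum_{j\in B}x_j)_{i\in B}$ and averages over a Dirichlet$(\alpha,\dots,\alpha)$ vector $U$. On a fibre $S^d$ the quotient $(x_i-x_j)/(x_i+x_j)$ is a height function, and so
\begin{equation}\label{eq:bep}
\Delta_{ij}=-x_ix_j(\partial_i-\partial_j)^2+\alpha(x_i-x_j)(\partial_i-\partial_j).
\end{equation}
Let $H_k$ be the space of polynomials in $x$ of degree at most $k$ which are orthogonal to all those of lower degree. The operators $E_B$, $\Pi_B$, $\Delta_e$ are symmetric and do not raise the degree, so they preserve $H_k$. We have $\dim H_2=\binom n2$. The module $H_1$ is the standard representation of $\Sn_n$, and $E_B=\Pi_B$ on it.

Call an isotypic component of $L^2(\Fl_n)$ \emph{spherical} if its irreducible representation has a nonzero vector fixed by $K(1)\times K(n-1)$.

\begin{lem}\label{lem:sph}
Let $L$ be a real linear combination of the operators $1,E_B,\Pi_B,\Delta_e$. Each eigenvalue of $L$ on a nontrivial spherical component occurs on some $H_k$ with $k\ge1$. On a nonspherical component, $E_B=0$ whenever $|B|\ge n-1$.
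\end{lem}

\begin{proof}
An eigenspace of $L$ in a spherical component is a $K$-submodule. So it contains a nonzero function of $x$, which we project to the spaces $H_k$. The second assertion is Frobenius reciprocity.
\end{proof}

\section{The method of eigenvalue comparison}\label{sec:method}

Throughout this section we set
\[
\tau:=\frac{\alpha}{4\alpha+2},\qquad \gamma_b:=1+2(b-2)\tau=\frac{b\alpha+1}{2\alpha+1}.
\]
Thus $\tau=\frac18,\frac16,\frac15$ for $\F=\R,\C,\HH$. To an $\Sn_n$-invariant function $g$ on $\Fl_n$ we attach
\begin{equation}\label{eq:pqr}
\begin{gathered}
y_e:=(1-E_e)g,\qquad y_B:=\sum_{e\subset B}y_e,\\
p:=\|y_{12}\|^2,\qquad q:=\ip{y_{12}}{y_{13}},\qquad r:=\ip{y_{12}}{y_{34}}.
\end{gathered}
\end{equation}
By convention $r=0$ if $n\le3$, and $q=\tau p$ if $n=2$. Since $sy_e=y_{s(e)}$, the Gram matrix of the $y_e$ is the matrix of Lemma \ref{lem:johnson}. Moreover $\Pi_By_B=y_B$ and $E_By_B=0$. Hence, with $b=|B|$,
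\begin{equation}\label{eq:yB}
P_By_B=y_B,\qquad \|y_B\|^2=\tbinom b2a(b),\qquad a(b):=p+2(b-2)q+\tbinom{b-2}2r .
\end{equation}
Note that $a(n)=a_0$.

\subsection{The fibres $\Fl_3$}

The reduction to three indices in (ii) below is the one used by Caputo (\cite{Cap}) for equal rates.

\begin{lem}\label{lem:three}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] $\|E_{12}E_{13}-E_{123}\|\le\frac12$ on $L^2(\Fl_n)$.
\item[(ii)] For every $\Sn_n$-invariant $g$ we have $q\ge\tau p$ and $r\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge4$ we have $r=\|(1-E_{12})(1-E_{34})g\|^2\ge0$. The other assertions can be checked on each fibre $\Fl_3$, so assume $n=3$. On nonspherical components all $E_e$ vanish.

Let $Y_k$ be the orthonormal polynomial of degree $k$ for the law of $x_1$. On $H_k$, the operator $E_{ij}$ is the projection onto $Y_k(x_l)$, where $\{i,j,l\}=[3]$. With $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$ we have $E_{23}(x_2^k)=(1-x_1)^k(\alpha)_k/(2\alpha)_k$. Comparing leading coefficients, we get
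\[
\rho_k:=\ip{Y_k(x_1)}{Y_k(x_2)}=(-1)^k\frac{(\alpha)_k}{(2\alpha)_k}.
\]
The sequence $|\rho_k|$ decreases, $\rho_1=-\frac12$ and $\rho_2=\frac12-\tau$. The argument of Lemma \ref{lem:sph}, applied to $E_{13}E_{12}E_{13}$, now gives (i).

Let $M=\sum_e(1-E_e)$. On the symmetric elements of $H_k$, $k\ge1$, the range of $\sum_eE_e$ is spanned by $\sum_lY_k(x_l)$. So the only possible eigenvalues of $M$ there are $3$ and $2-2\rho_k\ge1+2\tau$. Hence $M^2\ge(1+2\tau)M$ on all $\Sn_3$-invariant functions. Since $\ip g{Mg}=3p$ and $\|Mg\|^2=3p+6q$, this means $q\ge\tau p$.
\end{proof}

\subsection{The module $H_2$}

Let $\hat g$ be $\sum x_i^2$ minus its mean. By symmetry it is orthogonal to $H_1$, so $\hat g\in H_2$. We mark with a hat all quantities attached to $\hat g$.

\begin{lem}\label{lem:H2}
We have $\hat p>0$, $\hat q=\tau\hat p$ and $\hat r=0$. The $\hat y_e$ form a basis of $H_2$. On $H_2$, the operator $P_B$ is the projection onto the line $\R\hat y_B$.
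\end{lem}

\begin{proof}
Direct averaging gives
\[
\hat y_{ij}=\frac12\Bigl((x_i-x_j)^2-\frac{(x_i+x_j)^2}{2\alpha+1}\Bigr).
\]
Thus $\hat p>0$. Also $E_{34}$ fixes $\hat y_{12}$ and annihilates $\hat y_{34}$, whence $\hat r=0$.

Put $X=\sum_{i\in B}x_i$ and $Q=\sum_{i\in B}x_i^2$. Summing over $e\subset B$, we see that $\hat y_B-\gamma_bQ$ is a multiple of $X^2$. Applying $1-E_B$ gives
\[
\hat y_B=\gamma_b(1-E_B)Q=\gamma_b(1-E_B)\hat g .
\]
For $b=3$ it follows that $3\hat p+6\hat q=\|\hat y_B\|^2=\gamma_3\ip{\hat g}{\hat y_B}=3\gamma_3\hat p$, that is, $\hat q=\tau\hat p$. Therefore
\begin{equation}\label{eq:hat}
\hat a(b)=\gamma_b\hat p,\qquad \hat a_1=(1+(n-4)\tau)\hat p,\qquad \hat a_2=(1-2\tau)\hat p .
\end{equation}
These numbers are positive, so the $\binom n2$ vectors $\hat y_e$ are independent.

Finally, a polynomial of degree at most $2$ fixed by $\Pi_B$ is a multiple of $Q$ plus a polynomial in $X$ and the $x_j$ with $j\notin B$. The latter is fixed by $E_B$. So the range of $P_B$ is spanned by $(1-E_B)Q$.
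\end{proof}

Thus $\hat g$ gives equality in Lemma \ref{lem:three} (ii). Put $\eta=9/11$ if $(\F,n)=(\HH,5)$, and $\eta=1$ otherwise.

\begin{lem}\label{lem:ratio}
Let $n\ne4$, and let $g$ be $\Sn_n$-invariant with $p>0$. Then
\[
\frac{a(b)}{a_0}\le\frac{\hat a(b)}{\hat a_0}\ \ (2\le b\le n),\qquad
\frac{a_1}{a_0}\le\frac{\hat a_1}{\hat a_0}\ \ (n\ge3),\qquad
\eta\,\frac{a_2}{a_0}\le\frac{\hat a_2}{\hat a_0}\ \ (n\ge5).
\]
\end{lem}

\begin{proof}
Write $q=\tau p+\delta$. By Lemma \ref{lem:three} we have $\delta,r\ge0$, and
\begin{align*}
a(b)&=\gamma_bp+2(b-2)\delta+\tbinom{b-2}2r,\\
a_1&=(1+(n-4)\tau)p+(n-4)\delta-(n-3)r,\\
a_2&=(1-2\tau)p-2\delta+r .
\end{align*}
The quotients $(b-2)/\gamma_b$ and $\binom{b-2}2/\gamma_b$ are nondecreasing for $b\ge2$. Hence so is $a(b)/\gamma_b$, which is the first inequality.

By \eqref{eq:hat}, the second inequality says $(1+(n-4)\tau)a_0-\gamma_na_1\ge0$. In this expression the coefficient of $p$ is $0$, that of $\delta$ is $n$, and that of $r$ is nonnegative.

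The third says $(1-2\tau)a_0-\eta\gamma_na_2\ge0$. The coefficients of $p$ and $\delta$ are nonnegative, and that of $r$ is
\[
(1-2\tau)\tbinom{n-2}2-\eta\gamma_n .
\]
For $n\ge6$ this is at least $\frac3{10}(n-2)(n-3)-\frac15(2n+1)>0$. For $n=5$ it equals $3-6\tau-\eta(1+6\tau)$, which is $\frac12,0,0$ for $\F=\R,\C,\HH$.
\end{proof}

\subsection{Comparison when $n\ne4$}

\begin{pro}\label{pro:main}
Let $n\ne4$, let $w,w'$ be two weights, and put
\[
L=S_w+\sum_Bw'_BP_B .
\]
Let $\beta$ be the least eigenvalue of $L$ on $H_2$. Then $L\ge\min\{\sigma(w),\eta\beta\}$ on the functions of mean zero on $\Fl_n$.
\end{pro}

\begin{proof}
Put $\mu=\min\{\sigma(w),\eta\beta\}$. Let $f$ belong to a nontrivial isotypic component $\mathcal H$, and put $f_0=\Pi_{[n]}f$. We must show that $\ip f{(L-\mu)f}\ge0$. If $f_0=0$, this follows from the definition of $\sigma(w)$. So assume $f_0\ne0$.

The subgroups $K_e$ generate $K$. Hence $M=\sum_e(1-E_e)$ is invertible on $\mathcal H$, and it commutes with $\Sn_n$. We apply the construction \eqref{eq:pqr} to the invariant function
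\[
g:=M^{-1}f_0 .
\]
Then $\sum_ey_e=f_0$, and in particular $p>0$. The map $J:Z\to\mathcal H$, $J\zeta=\sum_e\zeta_ey_e$, is $\Sn_n$-equivariant. We have $JZ_0=\R f_0$, and $J^tJ=a_k$ on $Z_k$. Put
\[
z:=J^tf=z^0+z^1+z^2\quad(z^k\in Z_k),\qquad z(B):=\sum_{e\subset B}z_e=\ip f{y_B}.
\]
The submodules $JZ_k$ are mutually orthogonal, and the projection of $f$ onto $JZ_k$ is $Jz^k/a_k$. If $JZ_k=0$, then $z^k=0$, and the terms with this index are to be omitted below.

For $k=0$ the projection is $f_0$ itself. Hence the component of $f$ orthogonal to $JZ$ lies in a submodule without fixed vectors, on which $S_w\ge\mu$. For the same reason
\[
T_k:=\ip{z^k}{(S_w-\mu)z^k}\ge0\qquad(k=1,2).
\]
By \eqref{eq:yB} and the Cauchy--Schwarz inequality, $\ip f{P_Bf}\ge z(B)^2/\|y_B\|^2$. Altogether,
\begin{equation}\label{eq:key}
a_0\ip f{(L-\mu)f}\ge-\mu\|z^0\|^2+R,
\end{equation}
where
\[
R:=\frac{a_0}{a_1}T_1+\frac{a_0}{a_2}T_2+\sum_Bw'_B\,\frac{a_0}{a(|B|)}\,\frac{z(B)^2}{\binom{|B|}2}.
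\]

We now transplant $f$ to $H_2$. By Lemma \ref{lem:H2} the map $\hat J:Z\to H_2$ is an isomorphism, so there is $\hat f\in H_2$ with $\hat J^t\hat f=z$. For $\hat f$ nothing is lost in the computation above: there is no component orthogonal to $\hat JZ$, and each $P_B$ is the projection onto $\R\hat y_B$. Let $\hat R$ be the expression $R$ with the same $z$ and with hats on the coefficients $a$. Since $\mu\le\beta$ and $\hat a_0\|\hat f\|^2\ge\|z^0\|^2$, we get
\[
\hat R=\hat a_0\ip{\hat f}{(L-\mu)\hat f}+\mu\|z^0\|^2\ge\beta\|z^0\|^2 .
\]
All terms of $R$ are nonnegative, so Lemma \ref{lem:ratio} gives $R\ge\eta\hat R$. The right hand side of \eqref{eq:key} is therefore at least $(\eta\beta-\mu)\|z^0\|^2\ge0$.
\end{proof}

\subsection{Comparison when $n=4$}

For $n=4$ we treat the nonspherical components directly.

\begin{pro}\label{pro:four}
Let $n=4$ and let $w$ be a weight. On every nonspherical component, $\sum_Bw_B(1-E_B)\ge\lambda(w)$.
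\end{pro}

\begin{proof}
Here $E_B=0$ for $|B|\ge3$. So Lemma \ref{lem:three} (i) gives $\|E_eE_{e'}\|\le\frac12$ whenever $|e\cap e'|=1$. Let $e_1,\dots,e_l$ be distinct pairs, any two of which meet. The norm of $\sum_iE_{e_i}$ equals that of the operator matrix $(E_{e_i}E_{e_j})_{ij}$, which is at most $1+\frac{l-1}2$. Hence
\begin{equation}\label{eq:l}
\sum_{i=1}^l(1-E_{e_i})\ge\frac{l-1}2 .
\end{equation}

The six pairs form three perfect matchings. Let $W_1\ge W_2\ge W_3$ be their total weights, and let $W=\sum_{|B|\ge3}w_B$. Our operator equals $W+\sum_iW_iN_i$, where $N_i$ is a convex combination of the two operators $1-E_e$ of the $i$-th matching. Pairs in different matchings meet. So averaging \eqref{eq:l} gives $N_1+N_2\ge\frac12$ and $N_1+N_2+N_3\ge1$. The operator is thus at least
\[
W+\tfrac12(W_2-W_3)+W_3=W+\tfrac12(W_2+W_3).
\]
Now let $\varphi\in\R^4$ equal $1$ on one pair of the first matching and $-1$ on the other. Its Rayleigh quotient shows that $\lambda(w)\le W+\frac12(W_2+W_3)$.
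\end{proof}

\section{The case of the walks on $U(n)$, $O(n)$ and $SO(n)$}\label{sec:walk}

In this section $\F=\R$ or $\C$, so $\eta=1$. For a weight $w$ put
\[
L_w:=\sum_Bw_B(1-E_B).
\]
Let $\mathrm{gap}(w)$ be the bottom of the spectrum of $L_w$ on the functions of mean zero in $L^2(K)$. Let $\beta(w)$ be its least eigenvalue on $H_2$. Its least eigenvalue on $H_1$ is $\lambda(w)$. For $K=U(n)$, the space $H_k$ is a copy of the zero weight space of the representation with highest weight $(k,0,\dots,0,-k)$. So the conjecture of \cite{AP} holds for $w$ as soon as
\begin{equation}\label{eq:AP}
\mathrm{gap}(w)=\min\{\lambda(w),\beta(w)\}.
\end{equation}

\subsection{The spherical components}

The next lemma is needed only for $n=4$, and no novelty is claimed for it. It uses the hidden parameter process of \cite{DFG,KQS}. To our recollection the statement appears in recent work of Caputo, Quattropani and Sau.

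\begin{lem}\label{lem:hidden}
$L_w\ge\beta(w)$ on $H_k$ for all $k\ge2$.
\end{lem}

\begin{proof}
For $\theta\in\R^n$ let $F_k(\theta)$ be the projection of $(\sum\theta_ix_i)^k$ onto $H_k$. These functions span $H_k$. The map $F_k$ is homogeneous of degree $k$, and it is unchanged when a constant is added to all $\theta_i$. Hence $\|F_k(\theta)\|\le C\,\mathrm{osc}(\theta)^k$, where $\mathrm{osc}(\theta)=\max\theta_i-\min\theta_i$.

Let $\theta(t)$ be the jump process starting at $\theta$ in which, at rate $w_B$, all coordinates in $B$ are replaced by $\sum_{i\in B}U_i\theta_i$, with a fresh Dirichlet vector $U$. The description of $E_B$ in Section \ref{sec:flag} gives
\[
e^{-tL_w}F_k(\theta)=\mathbb E\,F_k(\theta(t)).
\]
By counting dimensions, $F_2$ induces an isomorphism from $\mathrm{Sym}^2(\R^n/\R(1,\dots,1))$ to $H_2$. So $\sum_{i<j}(\theta_i-\theta_j)^2$ is a linear function of $F_2(\theta)$, and $\mathbb E\,\mathrm{osc}(\theta(t))^2=O(e^{-\beta(w)t})$. Since $\mathrm{osc}(\theta(t))$ does not increase, we get $\|e^{-tL_w}F_k(\theta)\|=O(e^{-\beta(w)t})$ for all $k\ge2$.
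\end{proof}

\subsection{Eigenvalue computation on the group}

On $L^2(\Fl_n)$ we have $L_w=S_w+\sum w_BP_B$. For $n\ne4$, Proposition \ref{pro:main} gives
\begin{equation}\label{eq:lower}
L_w\ge\min\{\sigma(w),\beta(w)\}
\end{equation}
on the functions of mean zero. For $n=4$ the same follows from Lemmas \ref{lem:sph} and \ref{lem:hidden}, Proposition \ref{pro:four} and \eqref{eq:deg}.

Next decompose $L^2(K;\C)$ according to the characters of the abelian group $K_0$, acting on the right. If a character is nontrivial on the $i$-th factor, then $E_B=0$ on its subspace for all $B\ni i$. There $L_w\ge\sigma(w)$ by \eqref{eq:deg}. So \eqref{eq:lower} holds for all functions of mean zero on $K$.

Finally $\sigma(w)$ is an eigenvalue, as was shown for $U(n)$ in \cite{AP}. Indeed, the functions
\[
f_s(h)=\overline{\det h}\,\prod_ih_{s(i),i}\qquad(s\in\Sn_n)
\]
span a copy of the regular representation of $\Sn_n$, whose fixed vectors are the constants. Up to a constant factor, $\Pi_Bf_s$ is
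\[
\overline{\det h}\,\det(h_{s(B),B})\prod_{i\notin B}h_{s(i),i},
\]
which is right $K_B$-invariant. Thus $E_B=\Pi_B$ and $L_w=S_w$ on this span.

\subsection{Kac's walk}

Let $w$ be a graph. Kac's walk on $SO(n)$ is given by $\sum w_e(1-E'_e)$, where $E'_e$ is the average over the rotations in the coordinate plane $e$. This operator commutes with right translations by the diagonal subgroup $D$ of $SO(n)$. On $SO(n)/D=\Fl_n$ it coincides with $L_w$.

A nontrivial character of $D$ is the product of the diagonal entries indexed by a nonempty proper subset $I$ of $[n]$. If $|e\cap I|=1$, the rotation by $\pi$ in the plane $e$ acts by $-1$ on the subspace of this character, so $E'_e=0$ there. Testing $S_w$ with the indicator function of $I$ minus its mean, we see that the operator is there at least
\[
\sum_{|e\cap I|=1}w_e\ge\frac{2|I|(n-|I|)}n\,\lambda(w)\ge\lambda(w).
\]

Together with Theorem \ref{thm:CLR}, these computations prove

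\begin{thm}\label{thm:walk}
Let $K=U(n)$ or $O(n)$, $n\ge2$. For every weight $w$,
\[
\mathrm{gap}(w)=\min\{\sigma(w),\beta(w)\}.
\]
Hence \eqref{eq:AP} holds for every graph, and for every weight satisfying Caputo's conjecture. For every graph $w$, the spectral gap of Kac's walk on $SO(n)$ is $\min\{\lambda(w),\beta(w)\}$, computed with $\F=\R$.
\end{thm}

\begin{rem0}
Blocks with one element may be allowed as well. They contribute zero on $L^2(\Fl_n)$, where the gap is attained, and a nonnegative operator elsewhere.
\end{rem0}

\section{The case of the Laplace operators}\label{sec:lap}

Now let $\F=\R$, $\C$ or $\HH$. We begin with the Laplacian \eqref{eq:lap} of $\Fl_n$. Write $\nu=\nu(c)$ and
\[
\mathcal E(\varphi)=\sum_{i<j}c_{ij}(\varphi_i-\varphi_j)^2 .
\]
Regarding $c$ as a graph, we have $\lambda(c)=\nu/2$.

\subsection{The spherical components}

For $\alpha\ge1$ the next lemma and its proof are due to Kim and Sau (\cite{KS}), and rest on the duality of \cite{GKRV}. The last paragraph of the proof extends them to $\alpha=1/2$.

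\begin{lem}\label{lem:sip}
$\Delta\ge\alpha\nu$ on $H_k$ for all $k\ge1$. If $\F=\HH$, then $\Delta\ge\frac43\alpha\nu$ on $H_2$.
\end{lem}

\begin{proof}
For a multi-index $\zeta$ put $D_\zeta=\prod_ix_i^{\zeta_i}/(\alpha)_{\zeta_i}$ and $\omega(\zeta)=\prod_i(\alpha)_{\zeta_i}/\zeta_i!$. Let $\epsilon_i$ be the unit multi-indices. By \eqref{eq:bep},
\[
\Delta D_\zeta=\sum_{i\ne j}c_{ij}\,\zeta_i(\alpha+\zeta_j)\,(D_\zeta-D_{\zeta-\epsilon_i+\epsilon_j}).
\]
Let $F\in H_k$ be an eigenfunction with eigenvalue $\mu$. The numbers $\psi(\zeta)=\ip F{D_\zeta}$, $|\zeta|=k$, are not all zero. For $|\xi|=k-1$ put
\[
\varphi^\xi_i=\psi(\xi+\epsilon_i),\qquad t^\xi_i=1+\xi_i/\alpha .
\]
We pair the formula for $\Delta D_\zeta$ with $F$, multiply by $\omega(\zeta)\psi(\zeta)$ and sum over $\zeta$. Using $(\xi_i+1)\omega(\xi+\epsilon_i)=\alpha t_i^\xi\omega(\xi)$, we obtain
\[
\mu\sum_\xi\omega(\xi)\sum_it_i^\xi(\varphi_i^\xi)^2
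=\alpha k\sum_\xi\omega(\xi)\sum_{i<j}c_{ij}t_i^\xi t_j^\xi(\varphi_i^\xi-\varphi_j^\xi)^2 .
\]
Moreover $\sum_it_i^\xi\varphi_i^\xi=0$, because $\alpha\sum_it^\xi_iD_{\xi+\epsilon_i}=D_\xi$ is orthogonal to $F$. Hence adding a constant to $\varphi^\xi$ can only increase $\sum_it^\xi_i(\varphi^\xi_i)^2$. Dropping the index $\xi$, it suffices to prove
\begin{equation}\label{eq:tilt}
k\sum_{i<j}c_{ij}t_it_j(\varphi_i-\varphi_j)^2\ge\nu\sum_it_i\varphi_i^2\qquad\text{whenever }\sum_i\varphi_i=0 .
\end{equation}

The left hand side is at least $k\mathcal E(\varphi)\ge k\nu\|\varphi\|^2$. This proves \eqref{eq:tilt} if all $t_i\le k$. For $\alpha=2$ and $k=2$ we have $t_i\le\frac32$, which yields the additional factor $\frac43$.

Suppose now that $t_j=k+\varepsilon$ with $\varepsilon>0$. As $\alpha\ge\frac12$, we have $t_i+t_j\le2k$ for $i\ne j$. Thus $t_i\le k-\varepsilon$ for $i\neq j$, and $t_j\le2k-1\le k^2$. Put
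\[
C=\sum_{i\ne j}c_{ij},\qquad\bar\varphi=C^{-1}\sum_{i\ne j}c_{ij}\varphi_i,\qquad u=\varphi_j-\bar\varphi .
\]
Let $\varphi'$ be obtained from $\varphi$ by adding $\varepsilon u/k$ to the $j$-th coordinate. Since $Cu^2\le\sum_{i\neq j}c_{ij}(\varphi_i-\varphi_j)^2$ and $t_j^2/k^2\le t_j$, we have
\[
\mathcal E(\varphi')=\mathcal E(\varphi)+\Bigl(\frac{t_j^2}{k^2}-1\Bigr)Cu^2
\le\sum_{i<l}c_{il}t_it_l(\varphi_i-\varphi_l)^2 .
\]
The definition of $\nu$, applied to $\varphi'$ minus its mean, gives $k\mathcal E(\varphi')\ge\nu(k\|\varphi\|^2+2\varepsilon u\varphi_j)$. Finally
\[
k\|\varphi\|^2-\sum_it_i\varphi_i^2\ge\varepsilon\Bigl(\sum_{i\ne j}\varphi_i^2-\varphi_j^2\Bigr)\ge\varepsilon(\bar\varphi^2-\varphi_j^2)\ge-2\varepsilon u\varphi_j .
\]
These three inequalities imply \eqref{eq:tilt}.
\end{proof}

\subsection{Eigenvalue computation for full flags}

Suppose that $n\ne4$. By Lemma \ref{lem:trunc},
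\[
\Delta\ge L:=d\,S_c+2(d+1)\sum_ec_eP_e,
\]
and $\Delta=L$ on $H_2$. Theorem \ref{thm:CLR} gives $\sigma(dc)=d\lambda(c)=\alpha\nu$. Lemma \ref{lem:sip} gives $\eta\beta\ge\alpha\nu$ in all cases, because $\frac9{11}\cdot\frac43>1$. So Proposition \ref{pro:main} shows that $\lambda_1\ge\alpha\nu$.

Suppose that $n=4$. On the nontrivial spherical components $\Delta\ge\alpha\nu$ by Lemmas \ref{lem:sph} and \ref{lem:sip}. On the others $\Delta\ge d\sum c_e(1-E_e)\ge\alpha\nu$ by Lemma \ref{lem:trunc} and Proposition \ref{pro:four}. Again $\lambda_1\ge\alpha\nu$.

\subsection{Eigenvalue computation for all flags}

Let $(c_{ab})$ be a metric on $\Fl(n_1,\dots,n_m)$, and split $[n]$ into consecutive intervals $I_a$ of lengths $n_a$. Define a metric $\tilde c$ on $\Fl_n$ by $\tilde c_{ij}=c_{ab}$ for $i\in I_a$, $j\in I_b$, $a\ne b$, and by $\tilde c_{ij}=t>0$ inside each interval. Functions pulled back from $\Fl(n_1,\dots,n_m)$ are annihilated by $\Delta_e$ for $e\subset I_a$. So the two Laplacians agree on them, and $\lambda_1\ge\alpha\nu(\tilde c)$.

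The matrix $A_{\tilde c}$ acts as the matrix $A_c$ of \eqref{eq:A} on the vectors which are constant on each $I_a$. On their orthogonal complement it is at least $2t$. Hence $\nu(\tilde c)=\nu(c)$ for large $t$, and $\lambda_1\ge\alpha\nu(c)$.

For the opposite inequality, fix a traceless Hermitian matrix $T\ne0$. For $\varphi\in\R^m$ put
\[
f_\varphi=\sum_a\varphi_a\sum_{i\in I_a}\mathrm{Re\,tr}(T\pi_i).
\]
This function on $\Fl(n_1,\dots,n_m)$ vanishes identically only for constant $\varphi$, since the traceless Hermitian matrices form an irreducible $K$-module. From $\Delta_{ij}(\pi_i+\pi_j)=0$ and $\Delta_{ij}(\pi_i-\pi_j)=d(\pi_i-\pi_j)$ we get
\begin{equation}\label{eq:linear}
\Delta f_\varphi=\alpha f_{A_c\varphi}.
\end{equation}
We have thus proved

\begin{thm}\label{thm:flag}
For $\F=\R,\C,\HH$ and every $K(n)$-invariant metric on $\Fl(n_1,\dots,n_m)$, the first eigenvalue is $\frac d2\,\nu(c)$. If $A_c\varphi=\nu(c)\varphi$ and $\varphi\neq0$, then $f_\varphi$ is a first eigenfunction.
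\end{thm}

\section{Minimal orbits and Hamiltonian stability}\label{sec:geom}

We use a familiar monotonicity criterion for the gap of a Markov chain.

\begin{lem}\label{lem:mono}
Let $\xi_1<\dots<\xi_m$ and $c_{ab}=\chi(|\xi_a-\xi_b|)$, where $\chi$ is positive and nonincreasing. If $\xi$ is an eigenvector of $A_c$ modulo constants, then its eigenvalue is $\nu(c)$.
\end{lem}

\begin{proof}
The indicator functions $\varphi^l$ of $\{a>l\}$, $1\le l<m$, form a basis of $\R^m$ modulo constants. The coordinates of a vector in this basis are its successive differences. The function $a\mapsto(A_c\varphi^l)_a$ is nonincreasing on $\{a\le l\}$ and on $\{a>l\}$. So the matrix of $A_c$ in this basis has nonpositive entries off the diagonal. The coordinates of $\xi$ are positive. By the Perron--Frobenius theorem, $\xi$ belongs to the least eigenvalue.
\end{proof}

\subsection{Minimal orbits}

Consider the $K$-orbit of a traceless Hermitian matrix of norm one, with eigenvalues $\xi_1<\dots<\xi_m$ of multiplicities $n_1,\dots,n_m$. It is $\Fl(n_1,\dots,n_m)$ with the metric $c_{ab}=2(\xi_a-\xi_b)^{-2}$, and its coordinate functions are the $f_\xi$. If it is minimal in the unit sphere, these are eigenfunctions whose eigenvalue is the dimension of the orbit. By \eqref{eq:linear} and Lemma \ref{lem:mono}, this dimension equals $\alpha\nu(c)$. Theorem \ref{thm:flag} now gives

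\begin{thm}\label{thm:min}
Let $N$ be a principal or singular $K(n)$-orbit which is minimal in the unit sphere of traceless Hermitian matrices over $\R$, $\C$ or $\HH$. Then $\lambda_1(N)=\dim N$.
\end{thm}

\subsection{Real forms of complex flag manifolds}

Let $N$ be a compact minimal Lagrangian submanifold of an Einstein--K\"ahler manifold with Einstein constant $\kappa$. By Oh (\cite{Oh}), its Jacobi operator corresponds to $\Delta-\kappa$ on $1$-forms, and $N$ is Hamiltonian stable if and only if $\lambda_1(N)\ge\kappa$.

Let $N=\Fl(n_1,\dots,n_m)$ over $\R$ or $\HH$. Let $M$ be the complex flag manifold of type $(n_a)$ or $(2n_a)$ respectively, with its invariant Einstein--K\"ahler metric. Then $N$ is the fixed point set of an antiholomorphic isometric involution of $M$, so it is totally geodesic and Lagrangian. Up to scale, $M$ is the adjoint orbit with eigenvalues
\[
\xi_a=\sum_{b<a}n_b-\sum_{b>a}n_b ,
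\]
and its metric on the $(a,b)$-block is $|\xi_a-\xi_b|$ times the trace form (\cite[Chapter 8]{Bes}). So we may normalize the induced metric to be $c_{ab}=|\xi_a-\xi_b|^{-1}$, and then $A_c\xi=\xi$.

By Lemma \ref{lem:mono} and Theorem \ref{thm:flag}, $f_\xi$ is a first eigenfunction of $N$. It is also the restriction of a component of the moment map of $M$, whose Hamiltonian flow is isometric. Hence $df_\xi$ corresponds to a nonzero Jacobi field, and the eigenvalue of $f_\xi$ is $\kappa$. This proves

\begin{thm}\label{thm:ham}
The Lagrangian submanifolds
\[
\frac{O(n)}{\prod_aO(n_a)}\subset\frac{U(n)}{\prod_aU(n_a)},\qquad
\frac{Sp(n)}{\prod_aSp(n_a)}\subset\frac{U(2n)}{\prod_aU(2n_a)}
\]
are Hamiltonian stable for the invariant Einstein--K\"ahler metrics.
\end{thm}

\end{document}
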